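\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ind}{ind}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\gt}{\mathfrak{g}}
\newcommand{\kt}{\mathfrak{k}}
\newcommand{\nt}{\mathfrak{n}}
\newcommand{\ut}{\mathfrak{u}}
\newcommand{\vt}{\mathfrak{v}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
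\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[Completeness of algebraic homogeneous spaces]
{The degree of completeness of algebraic homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32M10, 32F10; Secondary: 32V05, 14M17}
\keywords{Compact homogeneous $CR$ manifold, $q$-complete manifold,
Matsuki duality, nilpotent orbit, tangential Cauchy--Riemann complex}

\begin{document}

\begin{abstract}
An $\nt$-reductive compact homogeneous $CR$ manifold $M$ is a minimal orbit
of a compact Lie group in an algebraic homogeneous space $X=\bK/\bV$ of its
complexification. By the theorem of Matsushima and Onishchik, $X$ is Stein
exactly when $M$ is totally real. We extend this theorem to arbitrary $CR$
dimension $n$. The space $X$ is $(n+1)$-complete, and not $n$-complete, if
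the unipotent radical of $\bV$ is normalized by a dilation, or if $\bV$ is
the group of units of a matrix algebra. This determines the degree of
completeness of all orbits of symmetric subgroups in flag manifolds, all
adjoint orbits, all quotients by subgroups of maximal rank, and all orbits
of representations of quivers.

For arbitrary $\bV$ we give an upper bound for this degree, and we prove
that restriction to $M$ identifies Dolbeault cohomology with tangential
Cauchy--Riemann cohomology whenever the latter is finite dimensional.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bK$ be a connected complex reductive group, $\bK_0$ a compact form of
$\bK$, and $\bV$ an algebraic subgroup. The $\bK_0$-orbits of least dimension
in $X=\bK/\bV$ are the \emph{$\nt$-reductive} $CR$ manifolds of Altomani,
Medori and Nacinovich \cite{AMN}. The $CR$ dimension $n$ of such an orbit $M$
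is the dimension of the unipotent radical $\bN$ of $\bV$. Matsushima and
Onishchik \cite{Ma,On} proved that $X$ is Stein if and only if $n=0$. This
article is concerned with the convexity of $X$ when $n>0$.

Write $\ind(X)$ for the least $q$ such that $X$ has a smooth exhaustion whose
Levi form has everywhere at most $q$ nonpositive eigenvalues. Topology forces
$\ind(X)\geq n$, and the problem is to construct an exhaustion which attains
this bound. The fibrations of \cite[\S7]{AMN} map $X$, with Stein fibers,
onto a complex flag manifold, but the dimension of the base is usually much
larger than $n$. We begin with an example.

Let $\bK=\SL_2(\C)^k$, and write its elements as $k$ pairs of columns
$(v_i,w_i)$. Take for $\bV=\bN$ an $n$-dimensional linear subspace of $\C^k$,
acting by $w_i\mapsto w_i+z_iv_i$. The natural fibration of $X$ has base
$(\mathbb{CP}^1)^k$, whatever $n$ is. The function
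$\rho=\sum(|v_i|^2+|w_i|^2)$ is a strictly plurisubharmonic exhaustion of
$\bK$, and it is strictly convex on each coset of $\bN$. Its minimum over the
cosets is a smooth exhaustion of $X$, and at most $n$ positive eigenvalues
are lost in taking the minimum. Thus $\ind(X)=n$.

The matrix norm does not serve in general. Already for a one-parameter
unipotent subgroup of $\SL_3(\C)$ it has two minimum points on some cosets
(Example~\ref{ex:wells}). We shall construct functions for which this does
not happen. Call $\bN$ \emph{dilatable} if its Lie algebra $\nt$ is
normalized by a hyperbolic element of the Lie algebra of $\bK$ having only
positive eigenvalues on $\nt$ (Definition~\ref{df:dil}). Our main result is
the following.

\begin{thm}\label{thm:main}
Assume that $\bN$ is dilatable, or that, in some faithful representation of
$\bK$, the group $\bV$ is the group of units of an associative algebra of
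matrices. Then
\begin{equation}\label{eq:main}
\ind(\bK/\bV)=\dim_{\C}\bN=CR\text{-}\dim M,
\end{equation}
and this value is attained by a $\bK_0$-invariant exhaustion. In particular,
\eqref{eq:main} holds for
\begin{enumerate}
\item all orbits of a symmetric subgroup in a complex flag manifold, that is,
all Matsuki duals of orbits of real forms;
\item all adjoint orbits and, more generally, all orbits in the
representations attached to automorphisms of finite order;
\item all $\bK/\bV$ for which a maximal torus of $\bK$ normalizes $\bN$, and
hence all quotients by subgroups of maximal rank;
\item all orbits in a projective space which contain a critical point of the
squared norm of the moment map;
\item all orbits of representations of quivers, and all orbits of $\GL_k(\C)$
in products of any number of its flag manifolds.
\end{enumerate}
\end{thm}

For an arbitrary $\bV$ we bound $\ind(X)$ by the dimension of the affine span
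of one $\bV$-orbit in the Lie algebra of $\bK$ (Theorem~\ref{thm:compl}). We
have not been able to decide whether \eqref{eq:main} holds for every $\bV$.

Since $n$ is also the top degree in which holomorphic vector bundles on $X$
have cohomology (Proposition~\ref{prop:cd}), Theorem~\ref{thm:main} gives a
converse to the vanishing theorem of Andreotti and Grauert \cite{AG} for
these spaces. Levi forms cannot in general be produced from cohomological or
algebraic positivity: see the counterexamples of Ottem \cite{Ot} and of Liu
and Wan \cite{LW}. Indices attached to compact orbits, among them the $CR$
dimension, were used by Takeuchi \cite{Ta} in studying the cohomological
dimension of homogeneous spaces. For real groups, an optimal exhaustion of
the measurable open orbits in flag manifolds was found by Schmid and Wolf
\cite{SW}.

The closest earlier work is that of Marini and Nacinovich \cite{MN1,MN2}.
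Under a hypothesis called HNR, for \emph{horocyclic nilradical}, they obtain
a Mostow fibration of $X$ with Hermitian fibers. They use it to construct an
exhaustion and to compare the Dolbeault cohomology of $X$ with the tangential
Cauchy--Riemann cohomology of a pseudoconcave $M$. Our exhaustions do not
rely on the Mostow fibration. We also prove, by a separate argument, that the
comparison of the groups $H^{p,j}$ holds for \emph{every} $\nt$-reductive
manifold (Theorem~\ref{thm:res} and Corollary~\ref{cor:res}).

The paper is arranged as follows. In \S\ref{sec:min} we estimate the Levi
form of a fiberwise minimum. In \S\ref{sec:lift} we fix the notation and
prove the lower bound. The main construction is in \S\ref{sec:compl}, and in
\S\ref{sec:classes} we apply it to the classes (1)--(4). Groups of units and
the class (5) are treated in \S\ref{sec:units}, and the restriction theorem
in \S\ref{sec:res}. The last section contains examples.

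\section{Complete manifolds and fiberwise minima}\label{sec:min}

An \emph{exhaustion} of a manifold is a real function $\varphi$ whose
sublevel sets $\{\varphi\leq c\}$ are compact. A complex manifold $X$ is
$(q+1)$-\emph{complete} if $\ind(X)\leq q$. The theorem of Andreotti and
Grauert \cite{AG} states that
\begin{equation}\label{eq:AG}
H^j(X,\mathcal F)=0\quad\text{for $j>\ind(X)$ and every coherent analytic
sheaf $\mathcal F$.}
\end{equation}

Minima over the fibers of a holomorphic map are a classical source of
exhaustions. They appear in Kiselman's minimum principle \cite{Ki} and, for
flag domains, in \cite{Wo,HW}. The role of convexity along the fibers is
familiar from the duality of Finsler metrics (see \cite{De}). We need the
following elementary form of the method.

\begin{lem}\label{lem:min}
Let $\pi:Y\to X$ be a surjective holomorphic submersion with $m$-dimensional
fibers, and $\rho$ a smooth strictly plurisubharmonic exhaustion of $Y$.
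Assume that the restriction of $\rho$ to each fiber $\pi^{-1}(x)$ attains its
minimum at a single point $s(x)$, where its real Hessian is positive
definite. Then $\varphi=\rho\circ s$ is a smooth exhaustion of $X$, whose
Levi form has at most $m$ nonpositive eigenvalues.
\end{lem}

\begin{proof}
Let $x_k\to x$. Using a local section through $s(x)$, we see that
$\limsup\rho(s(x_k))\leq\rho(s(x))$. Hence the sequence $s(x_k)$ is
relatively compact, and each of its limit points minimizes $\rho$ on
$\pi^{-1}(x)$. Thus $s$ is continuous. It is then smooth, by the implicit
function theorem applied to the vertical differential of $\rho$. The set
$\{\varphi\leq c\}=\pi(\{\rho\leq c\})$ is compact.

Denote the complex structures by $J$. The map $v\mapsto ds(v)+J\,ds(Jv)$ is
antilinear on $T_xX$ and takes values in $\ker d\pi$. Its kernel $D$ is
therefore a complex subspace of codimension at most $m$, on which $ds$ is
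complex linear. The function $\psi=\rho-\varphi\circ\pi$ is nonnegative and
vanishes on $s(X)$. So $s(x)$ is a critical point of $\psi$, and the real
Hessian of $\psi$ vanishes on $ds(T_xX)$. It follows that the Levi form of
$\psi$ vanishes on the complex subspace $ds(D)$. For $0\neq v\in D$, the Levi
form of $\varphi$ at $v$ thus equals that of $\rho$ at $ds(v)$, which is
positive.
\end{proof}

If a group acts on $Y$ and $X$, commuting with $\pi$ and preserving $\rho$,
then it also preserves $\varphi$.

\section{$\nt$-reductive $CR$ manifolds and their Stein lifts}
\label{sec:lift}

\subsection{Notation}
Groups are written in boldface and their Lie algebras in German letters.
Modules over algebraic groups are finite dimensional and rational. Let
$\bV=\bN\bL$ be a Levi--Chevalley decomposition, with $\bN$ the unipotent
radical and $\bL$ reductive, not necessarily connected. After conjugating
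$\bV$, we may assume that $\bL_0=\bL\cap\bK_0$ is a maximal compact subgroup
of $\bL$. Set
\[
X=\bK/\bV,\qquad M=\bK_0/\bL_0,\qquad d=\dim_{\C}X,\qquad n=\dim_{\C}\bN.
\]
Then $M$ is a generic $CR$ submanifold of $X$, of real dimension $d+n$. Its
bundle $T^{0,1}M$ is induced by $\nt$, regarded as a space of left invariant
complex vector fields on $\bK_0$. The manifolds so obtained are exactly the
$\nt$-reductive ones \cite[\S4]{AMN}.

\subsection{The lower bound}
The \emph{Stein lift} of \cite[\S4.7]{AMN} is the projection
\[
p:\bK/\bL\longrightarrow X.
\]
It is a locally trivial holomorphic bundle with Stein total space and fiber
$\bN\simeq\C^n$. The next proposition follows from known arguments, namely
the relative de Rham resolution of \cite{Bu,EGW} and Mostow's fibration
\cite{Mo}.

\begin{prop}\label{prop:cd}
For every holomorphic vector bundle $\mathcal E$ on $X$ we have
$H^j(X,\mathcal E)=0$ when $j>n$, and for some line bundle $\mathcal E$ we
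have $H^n(X,\mathcal E)\neq0$. In particular, $\ind(X)\geq n$.
\end{prop}

\begin{proof}
Let $\mathcal C^j$ be the direct image on $X$ of the sheaf of holomorphic
$j$-forms along the fibers of $p$, with values in $p^*\mathcal E$. Over a
small ball $B$ we have $p^{-1}(B)\simeq B\times\C^n$. The Poincar\'e lemma on
$\C^n$, with holomorphic parameters, shows that
\begin{equation}\label{eq:resol}
0\to\mathcal O(\mathcal E)\to\mathcal C^0\to\cdots\to\mathcal C^n\to0
\end{equation}
is exact. Since $p^{-1}(B)$ and $\bK/\bL$ are Stein, the Leray spectral
sequence shows that the sheaves $\mathcal C^j$ are acyclic. This proves the
vanishing.

The inclusion $M\subset\bK/\bL$ is a homotopy equivalence \cite{Mo}, and so
is $p$. Hence the complex orientation local system of $M$ extends to a local
system $\mathfrak o$ on $X$, with $H^{d+n}(X,\mathfrak o)\neq0$. By the
holomorphic de Rham resolution, $H^j(X,\Omega^a\otimes\mathfrak o)\neq0$ for
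some $a,j$ with $a+j=d+n$. As $a\leq d$ and $j\leq n$, we have $j=n$. The
last claim follows from \eqref{eq:AG}.
\end{proof}

\section{The completeness theorem}\label{sec:compl}

\subsection{Admissible elements}
An element $A\in\kt$ is \emph{hyperbolic} if $\exp(i\R A)$ is relatively
compact in $\bK$; equivalently, if $A$ is conjugate to an element of
$i\kt_0$. Then $\ad(A)$ is diagonalizable with real eigenvalues. Let $\ut$ be
the sum of its eigenspaces with positive eigenvalues, $\bU=\exp\ut$, and
$\bR$ the centralizer of $A$ in $\bK$. The group $\bQ=\bR\bU$ is parabolic,
with Levi factor $\bR$ and unipotent radical $\bU$. We use two standard
facts:
\begin{enumerate}
\item[(i)] the semisimple orbit $O=\Ad(\bK)A\simeq\bK/\bR$ is closed in
$\kt$;
\item[(ii)] $u\mapsto\Ad(u)A$ is a biholomorphism of $\bU$ onto $A+\ut$.
\end{enumerate}

\begin{defn}
A hyperbolic element $A$ is \emph{admissible} for $\bV$ if $\bV\subset\bQ$
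and $\bN\subset\bU$.
\end{defn}

Admissible elements always exist. Indeed, by \cite{BT} (cf.\ the parabolic
regularization of \cite[\S6]{AMN}), $\bV$ lies in a parabolic subgroup whose
unipotent radical contains $\bN$. Fix an admissible $A$.

\subsection{An affine bundle with a convex exhaustion}
The variety $\Gamma=\bQ/\bV$ is affine. In fact
$\bQ/\bN\simeq\bR\times\bU/\bN$ is affine, and $\Gamma$ is its quotient by a
free action of the reductive group $\bL$. We may therefore regard $\Gamma$ as
a closed orbit in a $\bQ$-module $W$. Since $\bR$ is reductive, there are a
$\bK$-module $W'$ and an injective $\bR$-equivariant linear map
$\jmath:W\to W'$. We do not require $\jmath$ to commute with $\bU$. Choose
$\bK_0$-invariant Hermitian norms on $\kt$ and $W'$.

Let $Y=\bK\times_{\bR}\Gamma$, whose points are the classes $[g,w]$, with
$[gr,w]=[g,rw]$ for $r\in\bR$. Define $\bK$-equivariant holomorphic maps from
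$Y$ to $X$, to $O$ and to $W'$ by
\[
\pi[g,q\bV]=gq\bV,\qquad \beta[g,w]=\Ad(g)A,\qquad \eta[g,w]=g\,\jmath(w).
\]

\begin{lem}\label{lem:Y}
The map $(\beta,\eta):Y\to\kt\times W'$ is a closed embedding. The map
$(\pi,\beta)$ identifies $Y$ with the bundle of affine spaces
\begin{equation}\label{eq:Y}
\{(g\bV,B)\in X\times\kt\mid B\in\Ad(g)(A+\ut)\}.
\end{equation}
The fiber of $\pi$ through $[g,w]$ is $\{[gu,u^{-1}w]\mid u\in\bU\}$.
\end{lem}

\begin{proof}
The formulas for $\beta$ and $\eta$ identify $\bK\times_{\bR}W$ with a vector
subbundle of $O\times W'$. As $\Gamma$ is closed in $W$ and $O$ is closed in
$\kt$, the first claim follows.

Since $X=\bK\times_{\bQ}\Gamma$, the manifold $Y$ is the fiber product of $X$
and $O$ over $\bK/\bQ$. By (ii), the fiber of $O\to\bK/\bQ$ over $g\bQ$ is
$\Ad(g)(A+\ut)$. This gives \eqref{eq:Y}. The points $[gu,u^{-1}w]$ all have
the same image under $\pi$, and their images under $\beta$ fill
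$\Ad(g)(A+\ut)$.
\end{proof}

We give the fibers of $\pi$ the affine structure defined by $\beta$, and set
\[
f=\log(1+\|\eta\|^2).
\]
The sets $\{\|\beta\|^2\leq c\}$ need not be compact. The essential point is
that the second derivatives of $f$ along the fibers are nevertheless bounded
on them.

\begin{lem}\label{lem:bound}
There is a nondecreasing function $C:[0,\infty)\to(0,\infty)$ such that, for
every affinely parametrized real line $t\mapsto y(t)$ in a fiber of $\pi$,
\begin{equation}\label{eq:bound}
|(f\circ y)''(0)|\leq
C\bigl(\|\beta(y(0))\|^2\bigr)\,\|(\beta\circ y)'(0)\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Fix $c\geq0$. It suffices to find one constant valid for all lines with
$\|\beta(y(0))\|^2\leq c$. By (i), the set $\{B\in O\mid\|B\|^2\leq c\}$ is
compact, so it is contained in $\Ad(S)A$ for some compact $S\subset\bK$. We
can thus write $y(0)=[g,w]$ with $g\in S$ and $w\in\Gamma$.

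For $Z\in\ut$, let $u(Z)\in\bU$ be defined by $\Ad(u(Z))A=A+Z$. By
Lemma~\ref{lem:Y}, there is $Z\in\ut$ such that
\[
\beta(y(t))=\Ad(g)(A+tZ),\qquad \eta(y(t))=T(g,tZ)\,w,
\]
where
\[
T(g,Z)=g\,u(Z)\circ\jmath\circ u(Z)^{-1}\in\Hom(W,W').
\]
The map $T$ is holomorphic on $\bK\times\ut$ and does not depend on $w$. The
maps $T(g,0)=g\circ\jmath$, for $g\in S$, form a compact family of injective
linear maps. Hence the norm of $w$ is bounded by a fixed multiple of
$\|T(g,0)w\|$. Write $\eta,\eta',\eta''$ for the value and the first two
derivatives of $\eta(y(t))$ at $t=0$. We obtain
\[
\|\eta'\|\leq c_1\|Z\|\,\|\eta\|,\qquad
\|\eta''\|\leq c_1\|Z\|^2\|\eta\|,\qquad
\|Z\|\leq c_1\|\Ad(g)Z\|,
\]
with $c_1$ independent of $g\in S$, of $w$ and of $Z$. Now
\[
(f\circ y)''(0)=\frac{2\|\eta'\|^2+2\re(\eta'',\eta)}{1+\|\eta\|^2}
-\frac{4\bigl(\re(\eta',\eta)\bigr)^2}{(1+\|\eta\|^2)^2}.
\]
Therefore $|(f\circ y)''(0)|\leq(6c_1^2+2c_1)\|Z\|^2$. Since
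$(\beta\circ y)'(0)=\Ad(g)Z$, this proves \eqref{eq:bound}.
\end{proof}

\begin{prop}\label{prop:convex}
The manifold $Y$ has a smooth, $\bK_0$-invariant, strictly plurisubharmonic
exhaustion $\rho$ whose real Hessian along the fibers of $\pi$ is everywhere
positive definite.
\end{prop}

\begin{proof}
Choose a smooth function $\chi$ on $[0,\infty)$ with $\chi''\geq0$ and
$2\chi'>C$, and set
\begin{equation}\label{eq:rho}
\rho=\chi(\|\beta\|^2)+\log(1+\|\eta\|^2).
\end{equation}
The right hand side is a strictly plurisubharmonic exhaustion of
$\kt\times W'$, and hence of its closed submanifold $Y$. Along a nonconstant
line in a fiber, $\beta$ is an affine function of the parameter. By
\eqref{eq:bound}, on that line
\[
\rho''\geq\bigl(2\chi'(\|\beta\|^2)-C(\|\beta\|^2)\bigr)\|\beta'\|^2>0.
\qedhere
\]
\end{proof}

All these properties of $\rho$ survive restriction to a holomorphic affine
subbundle of $Y$. This is what allows us to go below the dimension of the
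flag manifold $\bK/\bQ$.

\begin{thm}[the completeness theorem]\label{thm:compl}
Let $\bV$ be any algebraic subgroup of $\bK$, let $A$ be admissible for
$\bV$, and let $m$ be the dimension of the complex affine span of
$\Ad(\bV)A$. Then $X$ has a smooth $\bK_0$-invariant exhaustion whose Levi
form has at most $m$ nonpositive eigenvalues. Thus
\[
n\leq\ind(X)\leq m .
\]
\end{thm}

\begin{proof}
The affine span $\Lambda$ of $\Ad(\bV)A$ is $\bV$-invariant and lies in
$A+\ut$. Hence
\[
Y_\Lambda=\{(g\bV,B)\mid B\in\Ad(g)\Lambda\}
\]
is a closed, $\bK$-invariant, holomorphic affine subbundle of \eqref{eq:Y},
of rank $m$. The function $\rho$ is a strictly plurisubharmonic exhaustion of
$Y_\Lambda$. On each fiber it is an exhaustion with positive definite
Hessian, so it has a unique and nondegenerate minimum. Apply
Lemma~\ref{lem:min} and Proposition~\ref{prop:cd}.
\end{proof}

\subsection{Dilatable radicals}

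\begin{defn}\label{df:dil}
The subgroup $\bN$ is \emph{dilatable} if there is a hyperbolic $A\in\kt$
such that $[A,\nt]\subset\nt$ and all eigenvalues of $\ad(A)$ on $\nt$ are
positive.
\end{defn}

The condition involves only $\bN$, and $A$ need not belong to $\vt$. Graded
unipotent groups are also the basic objects of the non-reductive invariant
theory of \cite{BDHK}.

\begin{thm}\label{thm:dil}
If $\bN$ is dilatable, then $\ind(X)=n$, and this value is attained by a
$\bK_0$-invariant exhaustion.
\end{thm}

\begin{proof}
We first make $A$ invariant under $\bL$. The normalizer $\mathbf H$ of $\nt$
in $\bK$ is an algebraic group containing $\bV$ and $\exp(i\R A)$. Let
$\mathbf H_0$ be a maximal compact subgroup of $\mathbf H$ containing
$\bL_0$. After conjugating $A$ in $\mathbf H$, we may assume that
$A\in i\mathfrak h_0$. For an $\mathbf H_0$-invariant Hermitian product on
$\nt$, the operator $\ad(A)|_{\nt}$ is then self-adjoint and positive
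definite. The same holds for the average
\[
A'=\int_{\mathbf H_0}\Ad(h)A\,dh\ \in\ i\mathfrak h_0 .
\]
This element is hyperbolic. It is fixed by $\bL_0$, and hence by its Zariski
closure $\bL$.

For the groups $\bR,\bU$ defined by $A'$ we have $\bL\subset\bR$ and
$\bN\subset\bU$, so $A'$ is admissible. Since $A'$ normalizes $\nt$,
\[
\Ad(\bV)A'=\Ad(\bN)A'\subset A'+\nt .
\]
Theorem~\ref{thm:compl} applies with $m\leq n$.
\end{proof}

\section{Classes of spaces with dilatable radical}\label{sec:classes}

In this section we show that Theorem~\ref{thm:dil} applies to the classes
(1)--(4) of Theorem~\ref{thm:main}.

For the first two, let $\bG$ be a connected complex reductive group,
$\theta$ an algebraic automorphism of $\bG$ of finite order, and $\bK$ the
identity component of $\bG^\theta$. The fixed points of an automorphism of
finite order of a reductive group form a reductive group. In particular,
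$\bK$ is reductive.

\begin{lem}\label{lem:theta}
Assume that $\vt=\mathfrak e\cap\kt$, where $\mathfrak e$ is a
$\theta$-invariant subalgebra of $\gt$ normalized by a hyperbolic $A\in\kt$.
Assume that $\ad(A)$ has nonnegative eigenvalues on $\mathfrak e$, and that
its kernel $\mathfrak s$ in $\mathfrak e$ is the Lie algebra of a reductive
subgroup. Then $\bN$ is dilatable.
\end{lem}

\begin{proof}
Let $\mathfrak w\subset\mathfrak e$ be the sum of the eigenspaces with
positive eigenvalues. Both $\mathfrak s$ and $\mathfrak w$ are
$\theta$-invariant, so $\vt=\mathfrak s^\theta\oplus\mathfrak w^\theta$. The
first summand is the Lie algebra of a reductive group, and the second is an
ideal of nilpotent elements. Hence $\nt=\mathfrak w^\theta$, and $A$
satisfies Definition~\ref{df:dil}.
\end{proof}

\subsection{Matsuki duals}

\begin{prop}
If $\theta$ is an involution, then the stabilizer in $\bK$ of any point of a
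flag manifold of $\bG$ has a dilatable unipotent radical.
\end{prop}

\begin{proof}
Let $\mathfrak f$ be the parabolic subalgebra corresponding to the point. It
contains a $\theta$-invariant Cartan subalgebra $\mathfrak t$ of $\gt$ (see
\cite{Mt}). Choose a hyperbolic $\xi\in\mathfrak t$ such that
$\mathfrak f=\mathfrak t\oplus\sum_{\alpha(\xi)\geq0}\gt^\alpha$, and set
\[
\mathfrak e=\mathfrak f\cap\theta(\mathfrak f),\qquad A=\xi+\theta(\xi).
\]
Then $\vt=\mathfrak f\cap\kt=\mathfrak e\cap\kt$, and $A\in\kt$ is
hyperbolic. The roots of $\mathfrak e$ are those which are nonnegative on
both $\xi$ and $\theta(\xi)$. They are nonnegative on $A$, and vanish on $A$
only if they vanish on both. So the kernel of $\ad(A)$ in $\mathfrak e$ is
the centralizer of $\{\xi,\theta(\xi)\}$, which is a Levi subalgebra of
$\gt$. Lemma~\ref{lem:theta} applies.
\end{proof}

When $\theta$ comes from a Cartan involution of a real form $\bG_0$, each
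$\bK$-orbit $E^*$ meets its Matsuki dual $\bG_0$-orbit $E$ in an
$\nt$-reductive $\bK_0$-orbit \cite[\S5]{AMN}. We obtain:

\begin{cor}\label{cor:matsuki}
For every pair of Matsuki dual orbits,
$\ind(E^*)=CR\text{-}\dim\,(E\cap E^*)$. \qed
\end{cor}

\subsection{Adjoint orbits and graded Lie algebras}

\begin{prop}
If $x\in\gt$ is an eigenvector of $\theta$, then its stabilizer in $\bK$ has
a dilatable unipotent radical.
\end{prop}

\begin{proof}
Let $x=x_s+e$ be the Jordan decomposition. Both parts lie in the same
eigenspace of $\theta$ as $x$. The centralizer $\mathfrak c$ of $x_s$ is
reductive and $\theta$-invariant. If $e=0$, then $\nt=0$. Otherwise, the
graded Jacobson--Morozov theorem \cite{KR,Vi} gives an
$\mathfrak{sl}_2$-triple $(e,A,e^-)$ in $\mathfrak c$ with $A\in\kt$. Let
$\mathfrak e$ be the centralizer of $x$ in $\gt$, which is the centralizer of
$e$ in $\mathfrak c$. By the representation theory of $\mathfrak{sl}_2$,
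$\ad(A)$ has nonnegative eigenvalues on $\mathfrak e$, and its kernel is the
reductive centralizer of the triple in $\mathfrak c$. Apply
Lemma~\ref{lem:theta}.
\end{proof}

The adjoint orbits correspond to the case where $\theta$ is the identity.

\subsection{Regular subgroups and critical orbits}
We return to an arbitrary connected reductive $\bK$.

\begin{prop}
If $\bN$ is normalized by a maximal torus $\mathbf T$ of $\bK$, then it is
dilatable.
\end{prop}

\begin{proof}
The connected solvable group $\mathbf T\bN$ lies in a Borel subgroup. Take a
hyperbolic $A\in\mathfrak t$ on which all roots of that subgroup are
positive.
\end{proof}

This covers the manifolds of type I of \cite[\S4.5]{AMN}, and all those for
which $\nt$ is the nilradical of a parabolic subalgebra.

Next, let $E$ be a $\bK$-module with a $\bK_0$-invariant Hermitian product.
Extend an invariant scalar product of $\kt_0$ to a Hermitian product on
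$\kt$. The moment map $\mu:\mathbb P(E)\to i\kt_0$ is defined by
$(\mu[w],B)=(Bw,w)$, for $\|w\|=1$ and $B\in i\kt_0$. A point $[w]$ is
critical for $\|\mu\|^2$ if and only if $w$ is an eigenvector of $\mu[w]$
\cite{Ne}. The computation below is standard in this theory.

\begin{prop}
The stabilizer $\bV$ of a critical point $[w]$ of $\|\mu\|^2$ has a dilatable
unipotent radical.
\end{prop}

\begin{proof}
The element $A=\mu[w]$ belongs to $\vt$, so it normalizes $\nt$. Write
$Z^*=-\bar Z$, the conjugation being taken with respect to $\kt_0$. For
$Z\in\nt$ we have $Zw=0$, and hence
\[
([A,Z],Z)=(A,[Z,Z^*])=([Z,Z^*]w,w)=\|Z^*w\|^2 .
\]
If this vanishes, then $Z\in\nt\cap\vt\cap\bar\vt$. That intersection is
zero, because $\vt\cap\bar\vt$ is the Lie algebra of a reductive subgroup
(cf.\ \cite[\S4.2]{AMN}). Thus $\ad(A)$ is positive definite on $\nt$.
\end{proof}

\section{Groups of units}\label{sec:units}

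Here no grading is assumed. We apply Lemma~\ref{lem:min} directly to the
Stein lift.

\begin{thm}\label{thm:units}
Let $\bK\subset\GL(E)$, and let $\bV\subset\bK$ be the group of units of a
unital subalgebra $\mathcal A$ of $\End(E)$, with Jacobson radical
$\mathcal J$. Then $\ind(X)=n=\dim\mathcal J$, and this value is attained by
a $\bK_0$-invariant exhaustion.
\end{thm}

\begin{proof}
The space $\bK/\bV$ is a closed submanifold of $\GL(E)/\bV$. Restriction to a
complex submanifold does not increase the number of nonpositive eigenvalues
of a Levi form. So we may assume that $\bK=\GL(E)$ and that $\bK_0$ is the
unitary group.

By the theorems of Wedderburn, $\mathcal A=\mathcal S\oplus\mathcal J$, where
\[
\mathcal S=\prod\nolimits_i\End(F_i),\qquad
E=\bigoplus\nolimits_iF_i\otimes E_i,\qquad e_i=\dim E_i>0.
\]
Thus $\bN=1+\mathcal J$, and we can take $\bL=\prod_i\GL(F_i)$. Set
$H_i=\Hom(E_i,E)$, so that $\End(E)=\bigoplus_i\Hom(F_i,H_i)$, and write
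$g=(g_i)$ accordingly. Right multiplication by $\mathcal S$ is composition on
the spaces $F_i$. Choose Hermitian products on $F_i$ and $E_i$, and give
$H_i$ the Hilbert--Schmidt product, which is $\bK_0$-invariant.

For invertible $g$, every $g_i$ is injective. The map
$g\bL\mapsto(g_iF_i)_i$ identifies $\bK/\bL$ with the complement of
$\{\det g=0\}$ in the product of the Grassmannians of subspaces of dimension
$\dim F_i$ in $H_i$. Since $\det(gl)=\det g\,\prod_i(\det l_i)^{e_i}$ for
$l\in\bL$, the determinant is a section of a positive line bundle on this
product. Minus the logarithm of its squared norm, for the standard metric, is
\[
\rho(g\bL)=\sum\nolimits_ie_i\log\det(g_i^*g_i)-\log|\det g|^2 .
\]
Hence $\rho$ is a $\bK_0$-invariant strictly plurisubharmonic exhaustion of
$\bK/\bL$.

The fiber of $p$ through $g\bL$ is parametrized biholomorphically by the
affine space $g\bN=g+g\mathcal J$, on which $\det$ is constant. As
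$g\mathcal J$ is a right $\mathcal S$-submodule of $\End(E)$, it equals
$\bigoplus_i\Hom(F_i,P_i)$ for some subspaces $P_i\subset H_i$. There is a
unique $h\in g+g\mathcal J$ with $h_iF_i\perp P_i$ for all $i$. It is
invertible, so each $h_i^*h_i$ is positive definite. For $y\in g\mathcal J$,
\[
\rho((h+y)\bL)=\sum\nolimits_ie_i\log\det(h_i^*h_i+y_i^*y_i)-\log|\det g|^2 .
\]
This attains its minimum only at $y=0$. The quadratic term there is
$\sum_ie_i\,\mathrm{tr}\bigl((h_i^*h_i)^{-1}y_i^*y_i\bigr)$, which is
positive definite. We conclude by Lemma~\ref{lem:min} and
Proposition~\ref{prop:cd}.
\end{proof}

The stabilizer of a representation of a quiver is the group of units of its
algebra of endomorphisms. The stabilizer in $\GL(E)$ of a collection of flags
is the group of units of the algebra of linear maps which preserve them. This
gives the class (5) and completes the proof of Theorem~\ref{thm:main}.

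\section{The restriction theorem}\label{sec:res}

In this section $\bV$ is an arbitrary algebraic subgroup of $\bK$. Let $E$ be
a $\bV$-module and $\mathcal E=\bK\times_{\bV}E$. Denote by
$H^j_b(M,\mathcal E)$ the cohomology of the tangential Cauchy--Riemann
complex of smooth forms with values in $\mathcal E|_M$, with its quotient
topology.

\begin{thm}[the restriction theorem]\label{thm:res}
If $H^j_b(M,\mathcal E)$ is Hausdorff, then the restriction map
\[
H^j(X,\mathcal E)\longrightarrow H^j_b(M,\mathcal E)
\]
is injective and has dense image. If $H^j_b(M,\mathcal E)$ is finite
dimensional, the map is an isomorphism.
\end{thm}

\begin{proof}
Consider the complexes
\[
C^j_{\mathrm{hol}}=
\bigl(\mathcal O(\bK)\otimes E\otimes\Lambda^j\nt^*\bigr)^{\bL_0}
\ \subset\
C^j_\infty=
\bigl(C^\infty(\bK_0)\otimes E\otimes\Lambda^j\nt^*\bigr)^{\bL_0},
\]
with the Chevalley--Eilenberg differential $\delta$ of $\nt$. Here $\bL_0$
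acts on functions by right translations, and $\nt$ by left invariant vector
fields. The complex $C_\infty$ is the tangential Cauchy--Riemann complex of
$M$. The complex $C_{\mathrm{hol}}$ is that of the global sections of the
resolution \eqref{eq:resol}, so it computes $H^\bullet(X,\mathcal E)$.

We check that the inclusion induces the restriction map, using a
construction from \cite{EGW}. The fibers of $p$ are contractible, so the
inclusion $M\subset\bK/\bL$ extends to a smooth section $s$ of $p$. In a
local trivialization write $s(x)=(x,t(x))$, and send
\[
\omega=\sum\nolimits_I\omega_I(x,t)\,dt^I\quad\text{to}\quad
(s^*\omega)^{0,j}=\sum\nolimits_I\omega_I(x,t(x))\,\bar\partial t^I .
\]
This defines a morphism from \eqref{eq:resol} to the Dolbeault resolution,
which is the identity on $\mathcal O(\mathcal E)$. Both resolutions are
acyclic, so it induces an isomorphism in cohomology. A vector field
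$Z\in\nt$ on $\bK_0$ acts on holomorphic functions as the holomorphic field
$Z$ on $\bK$. Hence the restriction of $(s^*\omega)^{0,j}$ to $T^{0,1}M$ is
the cochain $\omega|_{\bK_0}$, as required.

Left translations by $\bK_0$ commute with $\delta$. Write
$\omega=\sum_\lambda\omega_\lambda$ for the Peter--Weyl decomposition,
indexed by highest weights. Each isotypic component of $C_\infty$ is a finite
dimensional subcomplex of $C_{\mathrm{hol}}$. The series converges in
$C_\infty$, and this proves the density of the image. A series of this form
represents an element of $C_{\mathrm{hol}}$ if and only if
\begin{equation}\label{eq:decay}
\|\omega_\lambda\|_{L^2}=O(e^{-a|\lambda|})\quad\text{for every $a>0$}
\end{equation}
(see \cite{La}).

Assume that $\delta C^{j-1}_\infty$ is closed. By the open mapping theorem,
there are $c$ and $k$ such that every exact $\sigma\in C^j_\infty$ has a
primitive whose $L^2$ norm is at most $c\|\sigma\|_{H^k}$, where $H^k$ is the
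Sobolev space. Let $\omega\in C^j_{\mathrm{hol}}$ be exact in $C_\infty$.
Then each $\omega_\lambda$ is exact. Taking such a primitive and projecting
it onto the isotypic component, we find $\alpha_\lambda$ of type $\lambda$
with
\[
\delta\alpha_\lambda=\omega_\lambda,\qquad
\|\alpha_\lambda\|_{L^2}\leq c'(1+|\lambda|)^k\|\omega_\lambda\|_{L^2}.
\]
By \eqref{eq:decay}, $\alpha=\sum\alpha_\lambda$ belongs to
$C^{j-1}_{\mathrm{hol}}$, and $\delta\alpha=\omega$. This proves injectivity.

Finally, a continuous linear map of Fr\'echet spaces with finite dimensional
cokernel has closed range. So a finite dimensional $H^j_b(M,\mathcal E)$ is
Hausdorff, and a dense subspace of it is the whole space.
\end{proof}

The manifold $M$ is \emph{$r$-pseudoconcave} if its Levi form has at least
$r$ negative eigenvalues in every nonzero characteristic codirection. For a
compact $r$-pseudoconcave manifold of $CR$ dimension $n$, the groups
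$H^{a,j}_b(M)$ are finite dimensional when $j<r$ or $j>n-r$ \cite{HN}. Taking
$\mathcal E=\Omega^a_X$, we obtain the comparison of \cite{MN1} without the
HNR hypothesis.

\begin{cor}\label{cor:res}
Let $M$ be any $r$-pseudoconcave $\nt$-reductive compact homogeneous $CR$
manifold. For all $a$, and for $j<r$ or $j>n-r$, restriction is an
isomorphism $H^{a,j}(X)\simeq H^{a,j}_b(M)$ of finite dimensional spaces.
\qed
\end{cor}

\section{Some examples}

\begin{exam}\label{ex:wells}
Let $\bN\subset\SL_3(\C)$ be the regular unipotent one-parameter subgroup,
which acts on the columns of a matrix by
\[
(a_0,a_1,a_2)\longmapsto
\bigl(a_0,\ a_1+za_0,\ a_2+za_1+\tfrac12z^2a_0\bigr).
\]
On the coset of $(e_1,e_2,e_3-ce_1)$, the squared matrix norm is
$3+2|z|^2+|\tfrac12z^2-c|^2$. For $c>2$ it has the two minimum points
$z=\pm\sqrt{2(c-2)}$, so Lemma~\ref{lem:min} does not apply to it. With
$A=\mathrm{diag}(1,0,-1)$, the function \eqref{eq:rho} is strictly convex in
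$z$ on all cosets.
\end{exam}

\begin{exam}
Let $X$ be the adjoint orbit of a nilpotent element $e$ of a semisimple
$\kt$, and $\kt=\bigoplus_j\kt(j)$ the grading defined by an
$\mathfrak{sl}_2$-triple containing $e$. The centralizer of $e$ has dimension
$\dim\kt(0)+\dim\kt(1)$, and its reductive part has dimension
$\dim\kt(0)-\dim\kt(2)$. Hence
\[
\ind(X)=\dim\kt(1)+\dim\kt(2).
\]
For the regular nilpotent orbit this is the rank of $\kt$, whereas every
admissible element defines a Borel subgroup. In type $E_8$ the orbit has
dimension $240$, the base $\bK/\bQ$ has dimension $120$, and $\ind(X)=8$.
\end{exam}

\begin{exam}
Let $M$ be the closed orbit of $\mathbf{SU}(2,3)$ in the manifold of flags
$L_1\subset L_3\subset\C^5$. It has $CR$ dimension $2$ and $CR$ codimension
$6$. It is shown in \cite[\S5, \S10]{AMN} that its $CR$ algebra is not
regular, and that its parabolic regularization maps it onto a flag manifold
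of dimension $4$. By Corollary~\ref{cor:matsuki}, the dual orbit, which is
the open orbit of $\mathbf S(\GL_2(\C)\times\GL_3(\C))$, is $3$-complete and
is not $2$-complete.
\end{exam}

\begin{exam}
Theorem~\ref{thm:compl} can be sharp when $A$ does not normalize $\nt$.
Assume that $A$ is admissible and fixed by $\bL$, and that the only positive
eigenvalues of $\ad(A)$ are $1$ and $2$. For $Z=Z_1+Z_2\in\ut$ we have
$[Z,[Z,A]]=-[Z_1,Z_1]=0$, and so $\Ad(\exp Z)A=A+[Z,A]$. Thus
$\Ad(\bV)A=A+[\nt,A]$ is an affine space of dimension $n$, and
\eqref{eq:main} holds for every choice of the subalgebra $\nt\subset\ut$.
\end{exam}

\begin{rmk}
Some nilpotent Lie algebras have only nilpotent derivations \cite{DL}, and
the corresponding groups are never dilatable. Proposition~\ref{prop:cd} and
Theorems~\ref{thm:compl} and~\ref{thm:res} apply to them, but the equality
\eqref{eq:main} remains open in general.
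\end{rmk}

\end{document}
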